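\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=27mm]{geometry}
\newcommand{\Levy}{L\'{e}vy}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[thm]{Remark}
\newtheorem{Hyp}[thm]{Hypothesis}
\allowdisplaybreaks

\begin{document}
\begin{center}
\Large\textbf{Existence and Ballistic Behavior of the Edwards Penalization Limit for One-Dimensional \Levy\ Processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We penalize a one-dimensional \Levy\ process by its self-intersection local time. This is the Edwards polymer model, a Kac killing penalization whose killing measure is produced by the path itself. Its infinite-time limit was constructed by Najnudel for Brownian motion, using the Ray--Knight theorems. For \Levy\ processes with local times and a moment of order greater than one, we show that the constant clock limit exists and is ballistic whenever the partition function, divided by its exponential factor, is bounded. We prove this boundedness at every coupling when the jumps are bounded on one side or have an exponential moment, and we prove that it persists under perturbation of the process. The limit therefore exists for spectrally one-sided stable processes of every index in $(1,2]$, for stable processes of any skewness with index close to $2$, and, at strong coupling, for every process in our class that has a Gaussian component.
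\end{abstract}

\section{Introduction}
\subsection{Penalization by Local Times}
Let $((X_t),(\F_t),(\P_x))$ be a real-valued Markov process with local times $L_t^y$. We write $\P_x[\cdot]$ for expectation and $\P:=\P_0$. To \emph{penalize} $X$ is to reweight its law by a functional of the path up to time $t$, and to ask whether the new laws converge on each $\F_s$ as $t\to\infty$. The basic example is the \emph{Kac killing} weight
\begin{align}
\Gamma_t^\mu:=\exp\left(-\int_\R L_t^y\,\mu(dy)\right).
\end{align}
It was treated by Roynette--Vallois--Yor \cite{RVY} for Brownian motion and by Yano--Yano--Yor \cite{YYY} for symmetric stable processes. For recurrent \Levy\ processes and compactly supported $\mu$, Iba \cite{Iba} obtained the limit along an exponential clock, and along the constant clock under regular variation. He also characterized it by a nonlocal Sturm--Liouville equation.

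In these works $\mu$ is fixed in advance, so the exponent is linear in the local times. Najnudel \cite{Naj08,Naj10} studied nonlinear functionals of Brownian local times. The central example is the \emph{Edwards weight}
\begin{align}
\Lambda_t:=\exp\left(-\beta\int_\R (L_t^y)^2\,dy\right),\qquad \beta>0,
\end{align}
which models a self-repelling polymer. Here the path after time $s$ undergoes Kac killing by the measure
\begin{align}
\mu_s(dy):=2\beta L_s^y\,dy
\end{align}
that the path has deposited before time $s$.

\begin{thm}[Theorem 1.1 of Najnudel \cite{Naj10}]
Let $X$ be a standard Brownian motion and $\beta>0$. There is a probability measure $\Q$ such that $\P[\Lambda_t;A]/\P[\Lambda_t]\to\Q(A)$ as $t\to\infty$, for all $s\ge0$ and $A\in\F_s$.
\end{thm}

The Brownian polymer is ballistic, as was shown by Westwater \cite{West} and refined by van der Hofstad--den Hollander--K\"onig \cite{HHK97}. All these results rest on the Ray--Knight theorems, that is, on the Markov property of $y\mapsto L^y$. On the lattice, ballistic behavior is known for the simple random walk (Greven--den Hollander \cite{GdH}), for bounded steps (K\"onig \cite{Kon}), and at weak coupling under an exponential moment condition (Bolthausen \cite{Bol}; see also \cite{HHK03}). For heavy tails, the lace expansion applies to spread-out walks of index $\alpha<1/2$ on the line (Heydenreich \cite{Hey}), and larger indices have been studied numerically \cite{Gra,ZLHFD}. We know of no previous construction of the limit for a \Levy\ process with jumps.

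Jumps cause three difficulties. The local times lose their spatial Markov property. Two portions of the path can pass through each other's gaps without meeting. Finally, with heavy tails the path can turn around at only polynomial cost, so estimates on the exponential scale do not suffice. In this paper we give a method that overcomes these difficulties for a large class of processes, including recurrent stable processes of infinite variance.

\subsection{\Levy\ Process and Partition Function}
Let $X$ be a \Levy\ process on $\R$ with $\P[e^{i\lambda X_t}]=e^{-t\Psi(\lambda)}$ and \Levy\ measure $\Pi$. Our standing assumption is the following.

\begin{Hyp}\label{Hyp}
We have $\P[|X_1|^p]<\infty$ for some $p>1$, and
\begin{align}
\int_\R\frac{d\lambda}{|1+\Psi(\lambda)|}<\infty.\tag{\textbf{A}}
\end{align}
\end{Hyp}

Condition (\textbf{A}) is the one used in \cite{Iba}. Recurrence, which here means $\P[X_1]=0$, is allowed but not required. Under (\textbf{A}), the $1$-resolvent has a bounded continuous density $r_1$, and every point is regular for itself. The hitting time $\sigma_y$ of $y$ satisfies $\P[e^{-\sigma_y}]=r_1(y)/r_1(0)$, and the local times are occupation densities with $\P[\int_0^\infty e^{-t}dL_t^y]=r_1(y)$ (Chapters II and V of \cite{Ber}). Moreover, (\textbf{A}) forces unbounded variation, so $X_1$ has support $\R$ (Theorem 24.10 of \cite{Sato}). We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R)$. Thus $\Lambda_t=e^{-\beta\|L_t\|^2}$.

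The partition function $\P[\Lambda_t]$ is submultiplicative in $t$. We define
\begin{align}
a:=-\lim_{t\to\infty}\frac1t\log\P[\Lambda_t],\qquad M_t:=e^{at}\,\P[\Lambda_t].
\end{align}
Then $0<a<\infty$ (finiteness is shown in the proof of Lemma \ref{bridge}), and Fekete's lemma gives $1\le M_t=e^{o(t)}$.

For $1<\alpha\le2$ and $-1\le\chi\le1$, the stable process of index $\alpha$ and skewness $\chi$ has exponent $\Psi(\lambda)=|\lambda|^\alpha(1-i\chi\tan(\pi\alpha/2)\,\mathrm{sgn}\,\lambda)$. It is recurrent and satisfies Hypothesis \ref{Hyp}.

\subsection{Main Results}
\begin{thm}\label{main1}
There are constants $\alpha_0<2$ and $\chi_0(\alpha)<1$ with the following property. Suppose that we are in one of these cases:
\begin{enumerate}[(a)]
\item the jumps of $X$ are bounded above or bounded below, and $\beta>0$ is arbitrary;
\item $\P[e^{\theta|X_1|}]<\infty$ for some $\theta>0$, and $\beta>0$ is arbitrary;
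\item $X$ is stable with $\alpha>\alpha_0$ or with $|\chi|>\chi_0(\alpha)$, and $\beta>0$ is arbitrary;
\item $X$ has a Gaussian component, and $\beta$ exceeds a constant depending on $X$.
\end{enumerate}
Then the following assertions hold.
\begin{enumerate}
\item For every finite measure $\mu\ge0$ with compact support, including $\mu=0$, the limit
\begin{align}\label{phi}
\varphi^\mu(x):=\lim_{t\to\infty}e^{at}\,\P_x[\Lambda_t\Gamma_t^\mu]\in(0,\infty)
\end{align}
exists for all $x\in\R$.
\item For $s\ge0$ and bounded $\F_s$-measurable $F_s$,
\begin{align}\label{penal}
\lim_{t\to\infty}\frac{\P_x[F_s\cdot\Lambda_t\Gamma_t^\mu]}{\P_x[\Lambda_t\Gamma_t^\mu]}
=\P_x\left[F_s\cdot e^{as}\Lambda_s\Gamma_s^\mu\,\frac{\varphi^{\mu+\mu_s}(X_s)}{\varphi^\mu(x)}\right].
\end{align}
\item Let $\Q$ be the limit law for $\mu=0$ and $x=0$. There are constants $c_+,c_-\in(0,\infty)$ such that $X_t/t$ converges $\Q$-a.s.\ to a random variable $\Theta$ with values in $\{c_+,-c_-\}$. The law of $X_t/t$ under $\Lambda_t\cdot\P/\P[\Lambda_t]$ converges weakly to the law of $\Theta$.
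\end{enumerate}
\end{thm}

Case (a) contains the spectrally one-sided stable processes of every index in $(1,2]$. Case (c) contains symmetric stable processes of infinite variance. Case (d) allows two-sided power tails of any index greater than $1$.

Theorem \ref{main1} rests on two results that hold for every process satisfying Hypothesis \ref{Hyp}. The first is a necessary and sufficient condition.

\begin{thm}\label{main2}
Assertions 1--3 of Theorem \ref{main1} hold if and only if $\sup_tM_t<\infty$.
\end{thm}

The second says that this condition is open. We write $X^{(n)}\to X$ if $\Psi^{(n)}\to\Psi$ pointwise, $1/(1+\Psi^{(n)})\to1/(1+\Psi)$ in $L^1(\R)$, and $\sup_n\P[|X_1^{(n)}|^p]<\infty$ for some $p>1$.

\begin{thm}\label{main3}
Fix $\beta>0$. If $X^{(n)}\to X$ and $\sup_tM_t<\infty$, then $\sup_tM_t^{(n)}<\infty$ for all large $n$.
\end{thm}

\begin{Rem}
The constants $\alpha_0$ and $\chi_0(\alpha)$ are not explicit. In particular, we do not settle the problem for symmetric stable processes in the whole range $1<\alpha<2$, and we do not claim that $M_t$ is bounded throughout that range.
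\end{Rem}

\begin{Rem}
Several ideas are borrowed from the self-avoiding walk. Concatenating bridges and cutting a path at its extrema go back to Hammersley--Welsh \cite{HW} and Kesten \cite{Kes}, and Proposition \ref{contact} is in the spirit of Kesten's pattern theorem. Renewal decompositions of ballistic lattice polymers were developed by Ioffe--Velenik \cite{IV}. We create renewal times by the splitting device of Nummelin \cite{Num}.
\end{Rem}

\subsection{Organization}
Section \ref{S2} bounds the weight of bridges and the weight of paths that often come back near their past. Section \ref{S3} uses these bounds to control the turns of the path. Theorem \ref{main2} is proved in Section \ref{S4}. Cases (a) and (b) of Theorem \ref{main1} are proved in Section \ref{S5}. Theorem \ref{main3} and cases (c) and (d) are proved in Section \ref{S6}. Two auxiliary lemmas are proved in Appendix \ref{App}.

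\section{Bridges and Contacts}\label{S2}
Put $W_t:=e^{at}\Lambda_t$, $M_t^*:=\sup_{s\le t}M_s$ and $L_{s,t}:=L_t-L_s$. For a stopping time $\tau$, the \emph{weight} of an event $A\in\F_\tau$ is $\P[W_\tau;A]$. We call $\|L_{s,t}\|^2$ the \emph{energy} of the path on $[s,t]$. We have
\begin{align}\label{cut}
W_{\tau+s}=W_\tau\cdot(W_s\circ\theta_\tau)\cdot e^{-2\beta\langle L_\tau,L_{\tau,\tau+s}\rangle}.
\end{align}
To \emph{cut} the path at $\tau$ means to bound the last factor by $1$ and apply the strong Markov property. Since $W_s\le e^aW_{\lfloor s\rfloor}$, we obtain
\begin{align}\label{stop}
\P[W_\tau;\tau\le t]\le e^a(t+1)M_t^*,\qquad M_{nt}^*\le(M_t^*)^n\quad(n\in\mathbb N).
\end{align}
The \emph{reversal} $(X_t-X_{(t-s)-})_{s\le t}$ has the same law as $(X_s)_{s\le t}$ and the same value of $W_t$.

Fix a finite bound $\bar a\ge a$ and put $v:=\beta/(\bar a+1)$. Then
\begin{align}\label{energy}
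\P[W_t;\|L_t\|^2>t/v]\le e^{-t}.
\end{align}
By the Cauchy--Schwarz inequality, a path of duration $t$ with energy at most $t/v$ has diameter at least $vt$. For a path on $[0,t]$ and an integer $0\le i<t$, let
\begin{align}
D_i^\pm:=\sup_{i\le u\le u'\le(i+1)\wedge t}\pm(X_{u'}-X_u),\qquad D_i:=D_i^+\vee D_i^-.
\end{align}

Positive constants $c,C$ may change from line to line. The constants in this section and the next, including $\bar a$, are \emph{locally uniform}. This means that if $X^{(n)}\to X$ and the parameters of a statement are fixed, then the same constants serve for $X$ and for all $X^{(n)}$ with $n$ large. Indeed, the process enters the proofs only through quantities controlled by the following lemma, whose proof is in Appendix \ref{App}.

\begin{lem}\label{conv}
We have $\P[\|L_t\|^2]<\infty$. If $X^{(n)}\to X$, then $r_1^{(n)}\to r_1$ uniformly, and $(X^{(n)},\|L_t^{(n)}\|)\to(X,\|L_t\|)$ in law for each $t$, with the Skorokhod topology on paths. Moreover, $(D_0^{(n)})^p$ is uniformly integrable for some $p\in(1,2]$.
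\end{lem}

From now on $p$ denotes such an exponent. A path on $[0,\tau]$ is a \emph{$b$-bridge} if it stays within distance $b$ of the segment joining $0$ and $X_\tau$.

\begin{lem}\label{bridge}
For each $b\ge1$ there are $B\ge b$ and $C$ with the following property. For every bounded stopping time $\tau$ and every $h\ge1$, the event that the path on $[0,\tau]$ is a $b$-bridge with
\begin{align}\label{endenergy}
\int_{\{|y|\wedge|y-X_\tau|\le B\}}(L_\tau^y)^2\,dy\le h
\end{align}
has weight at most $e^{C\sqrt h}$.
\end{lem}
\begin{proof}
We treat the part of the event where $X_\tau\ge0$; the other part is symmetric. Let $w$ be its weight. Call a path of unit duration a \emph{connector} if $X_1>2b$, $\sup_{s\le1}|X_s|<B$ and $\|L_1\|<B$. Choose $B$ so that connectors have positive probability.

Consider a path made of $n$ such bridges, each followed by a connector, and let $\tau_n$ be its terminal time. The bridges have disjoint ranges. Each point lies in the range of at most $B+1$ connectors, so the total local time $\ell$ of the connectors satisfies $\|\ell\|^2\le Cn$. A connector can meet a bridge only within distance $B$ of an endpoint of that bridge. Hence the total energy exceeds the sum of the energies of the bridges by at most
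\[
\|\ell\|^2+2\|\ell\|\sqrt{nh}\le Cn\sqrt h.
\]
With the bridges omitted, this gives $\P[\Lambda_n]\ge e^{-Cn}$, and so a locally uniform bound on $a$. With the bridges included, it gives $\P[W_{\tau_n}]\ge(we^{-C\sqrt h})^n$. Since $\tau_n=O(n)$, the left side is at most $e^{o(n)}$ by (\ref{stop}). Therefore $w\le e^{C\sqrt h}$.
\end{proof}

We next show that it is costly to pass near a previously occupied region, even without touching it. The reason is that the path could have made a small loop there. The next lemma, also proved in Appendix \ref{App}, quantifies this.

\begin{lem}\label{loop}
For each $R\ge1$ there is $C$ with the following property. Let $O$ be an open interval of length $7R$, and let $x,y\in O$ be at distance at least $1$ from $O^c$. Let $g$ be the time of the last visit to $x$ before the exit from $O$. Then
\[
\P_x[L_g^y;\|L_g\|\le C]\ge1/C.
\]
\end{lem}

Fix $R\ge1$. A \emph{cell} is an interval $I=[jR,(j+1)R)$ with $j\in\mathbb Z$. Let $I'$ be its closed $2R$-neighborhood and $I''$ its open $3R$-neighborhood. For an integer $k\le t$, the cell $I$ is a \emph{contact at $k$} if
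\begin{align}
\int_IL_k^y\,dy\ge\frac12,\qquad X_u\in I'\ \text{for some }u\in[k,t],\qquad\int_{I''}(L_t^y)^2\,dy\le h.
\end{align}
Let $N_t(R,h)$ be the maximum over $k$ of the number of contacts at $k$.

\begin{prop}\label{contact}
For each $R\ge1$ there is $C$ such that, for all $t,h,n\ge1$,
\begin{align}
\P[W_t;N_t(R,h)\ge n]\le(2tM_t^*)^C\exp\big(-ne^{-C\sqrt h}\big).
\end{align}
\end{prop}
\begin{proof}
At the price of a factor $7(t+1)$, we fix $k$ and a residue class of $j$ modulo $7$ that contains at least $n/7$ contacts. Within one class the intervals $I''$ are disjoint. Call a cell of the class a \emph{candidate} if $\int_IL_k^ydy\ge1/2$. The candidates are $\F_k$-measurable, and there are at most $2t$ of them. List them as $I_1,I_2,\dots$ in the order of the first times $\rho_1<\rho_2<\cdots$ in $[k,\infty)$ at which $X$ enters the corresponding sets $I_i'$.

At the price of a further factor $2t$, we fix the largest $m$ with $\rho_m\le t$. We cut the path at $\rho_m$, and the remainder contributes at most $M_t^*$. It remains to bound the weight of the event $E$ that $\rho_m\le t$ and that $\int_{I_i''}(L_{\rho_m}^y)^2dy\le h$ for at least $n/7-1$ indices $i<m$.

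For $i<m$, let $\xi_i$ be the loop that starts at time $\rho_i$ and ends at the last visit to $X_{\rho_i}$ before the next exit from $I_i''$. Erase these loops from the path on $[k,\rho_m]$, and call the result the \emph{skeleton}. Let $\ell$ be its local time, and let $\mathscr G$ be generated by $\F_k$ and the skeleton. In the excursion process from a regular point, the first excursion that leaves $I_i''$ is independent of the path before it. Together with the strong Markov property, this shows that the loops are independent given $\mathscr G$, each with the law considered in Lemma \ref{loop}.

The loops have disjoint ranges. Hence the value of $W$ for the path on $[k,\rho_m]$ is
\[
W'=W(\text{skeleton})\prod_{i<m}w_i,\qquad w_i:=W(\xi_i)e^{-2\beta\langle\ell,L(\xi_i)\rangle},
\]
and by (\ref{cut}),
\[
W_{\rho_m}\le W_kW'\prod_{i<m}e^{-2\beta\langle L_k,L(\xi_i)\rangle}.
\]
If $\zeta_i$ is the duration of $\xi_i$, then
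\begin{align}\label{wi}
w_i\le\exp\big(a\zeta_i-\beta\zeta_i^2/(7R)\big)\le Ce^{-\zeta_i}.
\end{align}
Call $i$ \emph{good} if $\int_{I_i''}(L_k^y+\ell^y)^2dy\le h$. This property is $\mathscr G$-measurable. For good $i$, the inequality $1-e^{-z}\ge ze^{-z}$ and Lemma \ref{loop} give
\[
\P\big[w_i(1-e^{-2\beta\langle L_k,L(\xi_i)\rangle})\,\big|\,\mathscr G\big]
\ge e^{-C\sqrt h}\,\P\big[\langle L_k,L(\xi_i)\rangle;\|L(\xi_i)\|\le C\,\big|\,\mathscr G\big]\ge e^{-C'\sqrt h}.
\]
In view of (\ref{wi}), the factor $e^{-2\beta\langle L_k,L(\xi_i)\rangle}$ multiplies $\P[w_i\,|\,\mathscr G]$ by at most $1-e^{-C\sqrt h}$.

The event $E$ is contained in the event $E'\in\mathscr G$ that the skeleton has duration at most $t$ and at least $n/7-1$ indices are good. Therefore
\[
\P[W_{\rho_m};E]\le(1-e^{-C\sqrt h})^{n/7-1}\,\P[W_kW';E'].
\]
On $E'$, (\ref{wi}) shows that $W'\le1$ unless $\rho_m-k\le Ct$. So (\ref{stop}) gives $\P[W_kW';E']\le(2tM_t^*)^C$, and the assertion follows.
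\end{proof}

A closed interval $J$ is \emph{crossed upward} during $[u,u']$ if $X_u<\min J$ and $X_{u'}>\max J$. Downward crossings are defined symmetrically. We say that $J$ is \emph{crossed twice} if it is crossed during two time intervals with disjoint interiors. The \emph{loss} of an upward crossing is $\sum D_i^+1_{\{D_i>R\}}$, summed over the unit intervals $[i,i+1]$ that meet $[u,u']$. For a downward crossing we use $D_i^-$ in place of $D_i^+$.

\begin{lem}\label{cross}
Suppose that an interval $J$ with $|J|\ge4R$ is crossed twice during $[0,t]$, each time with loss at most $|J|/4$. Suppose also that the integral of $(L_t^y)^2$ over the $5R$-neighborhood of $J$ is at most $A|J|$. Then $N_t(R,168AR)\ge|J|/(24R)$.
\end{lem}
\begin{proof}
For each crossing, assign to $y\in J$ the unit interval in which that crossing first passes the level $y$. The levels assigned to $[i,i+1]$ have measure at most $D_i^+$ for an upward crossing, and at most $D_i^-$ for a downward one. If $D_i\le R$, the path stays within distance $R$ of these levels during $[i,i+1]$.

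Let $k$ be the integer part of the starting time of the second crossing. Discard the levels assigned by either crossing to an interval with $D_i>R$, and those assigned by the first crossing to $[k,k+1]$. The remaining levels have measure at least $|J|/2-R\ge|J|/4$.

For a remaining level $y$, the first crossing provides a cell $I$ within distance $R$ of $y$ with $\int_IL_k^zdz\ge1/2$, and the second crossing enters $I'$. One cell serves levels of measure at most $3R$, so we obtain at least $|J|/(12R)$ cells. At most $7A|J|/h$ of them have $\int_{I''}(L_t^z)^2dz>h$. Taking $h=168AR$ proves the lemma.
\end{proof}

\section{Hairpins and Escape}\label{S3}
Let $H_t$ be the event that $\|L_t\|^2>t/v$ or that some interval of length $vt/24$ is crossed twice during $[0,t]$. We put
\begin{align}
\delta(t):=\P[W_t;H_t],\qquad V_t:=\sum_{0\le i<t}D_i1_{\{D_i>R\}}.
\end{align}
Combining (\ref{energy}), Lemma \ref{cross} with $A=24/v^2$, and Proposition \ref{contact}, we obtain
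\begin{align}\label{hairpin}
\delta(t)\le\P[W_t;V_t>vt/96]+(2tM_t^*)^Ce^{-ct}\qquad\text{for }t\ge1,
\end{align}
where $c$ and $C$ depend on $R$.

\begin{prop}\label{poly}
For each $K$ there are $c,C$ such that $\delta(t)\le Ct^{-c}$ for all $t\ge1$ with $M_t^*\le K$.
\end{prop}
\begin{proof}
Let $\eta:=v/480$ and $\eps_j:=2^{-j}\eta$. Choose an integer $q\ge2$ with $16K^2q^{1-p}\le1/4$. For $q^j\le t$, put
\[
Y_j:=q^{-j}V_{q^j}-\sum_{i<j}\eps_i,\qquad Z_j:=Y_j1_{\{Y_j>\eps_j\}},\qquad x_j:=\eps_j^{-p}\,\P[W_{q^j}Z_j^p].
\]
Since $x_0\le\eta^{-p}e^a\P[D_0^p;D_0>R]$, we can choose $R$ so that $16K^3x_0\le1/4$.

Split $[0,q^{j+1}]$ into $q$ blocks of length $q^j$. Let $Z^{(1)},\dots,Z^{(q)}$ be the values of $Z_j$ on these blocks, and let $\Sigma$ be their sum. Then $Y_{j+1}\le\Sigma/q$. Either some $Z^{(l)}$ is at least $\Sigma/2$, or $\Sigma^2\le2\sum_{l\ne l'}Z^{(l)}Z^{(l')}$. Since $p\le2$, and since $\Sigma>q\eps_{j+1}$ whenever $Z_{j+1}>0$, it follows that
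\[
Z_{j+1}^p\le4q^{-p}\sum_l(Z^{(l)})^p+2q^{-2}\eps_{j+1}^{p-2}\sum_{l\ne l'}Z^{(l)}Z^{(l')}.
\]
In each term, cut the path at the ends of the one or two blocks involved. Each of the other pieces contributes at most $K$, and $\P[W_{q^j}Z_j]\le\eps_jx_j$. This yields
\[
x_{j+1}\le16K^2q^{1-p}x_j+16K^3x_j^2.
\]
By induction $x_j\le2^{-j}x_0$. Hence $\P[W_{q^j};V_{q^j}>2\eta q^j]\le x_j\le2^{-j}$.

Now let $q^j\le t<q^{j+1}$. Cover $[0,\lfloor t\rfloor]$ by at most $q\wedge(2t/q^j)$ subintervals of length $q^j$ with integer endpoints. Cutting again, we obtain
\[
\P[W_t;V_t>5\eta t]\le qK^22^{-j}+Ke^a\,\P(D_0>\eta t)\le Ct^{-c}.
\]
The assertion now follows from (\ref{hairpin}).
\end{proof}

For $T\le t$ and $b>0$, define the \emph{escape event}
\begin{align}
E_t(T,b):=\{X_u\ge b\text{ for all }u\in[T,t]\}\cup\{X_u\le-b\text{ for all }u\in[T,t]\}.
\end{align}

\begin{lem}\label{escape}
Let $s_j:=2^jT\wedge t$ for $j\ge0$. Then
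\begin{align}\label{esc}
\P[W_t;E_t(T,vT/6)^c]\le M_t^*\sum_{s\in\{s_0,s_1,\dots\}}\delta(s).
\end{align}
\end{lem}
\begin{proof}
By cutting at the times $s_j$, it suffices to show that the escape event holds when none of the events $H_{s_j}$ occurs. In that case the path has diameter at least $vs_j$ on $[0,s_j]$. So $|X|>vs_j/3$ at some time in $[0,s_j]$, say with $X>0$. If $X_u<vs_j/6$ for some $u\in[s_j,s_{j+1}]$, then $[vs_j/6,vs_j/3]$ is crossed twice, and $H_{s_{j+1}}$ occurs. Thus $X\ge vs_j/6$ on $[s_j,s_{j+1}]$. Consecutive intervals share an endpoint, so the sign is the same for all $j$.
\end{proof}

The next lemma goes in the opposite direction, from escape to boundedness. Put $\eps_*:=e^{-\bar a}/16$.

\begin{lem}\label{close}
For each function $T:[1,\infty)\to\mathbb N$ there is a constant $K$ with the following property. Let $t_*\le\infty$, and suppose that
\begin{align}\label{closehyp}
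\P[W_t;E_t(T(b),b)^c]\le\eps_*M_t^*
\end{align}
for all $b\ge1$ and all integers $t$ with $T(b)\le t\le t_*$. Then $M_{t_*}^*\le K$.
\end{lem}
\begin{proof}
Let $T_0:=T(1)$. Choose $b\ge1$ with $e^{\bar aT_0}\P(\sup_{s\le T_0}|X_s|>b)\le\eps_*$, and take $B$ from Lemma \ref{bridge}. Let $T_1:=T(B)$, and choose $h\ge1$ with $e^{\bar aT_1-\beta h}\le\eps_*$. For integers $t$ with $T_0\vee T_1\le t\le t_*$, each of the events
\[
E_t(T_0,1)^c,\qquad\Big\{\sup_{s\le T_0}|X_s|>b\Big\},\qquad E_t(T_1,B)^c,\qquad\{\|L_{T_1}\|^2>h\}
\]
has weight at most $\eps_*M_t^*$. The same holds for the reversal.

Outside these eight events, the path is a $b$-bridge and satisfies (\ref{endenergy}) with $2h$ in place of $h$. Lemma \ref{bridge} gives $M_t\le C+8\eps_*M_t^*$. After enlarging $C$, this also holds for the integers $t<T_0\vee T_1$. Since $M_s\le e^{\bar a}M_{\lfloor s\rfloor}$, we get $M_t^*\le e^{\bar a}C+M_t^*/2$ for every finite $t\le t_*$.
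\end{proof}

\section{Edwards Penalization}\label{S4}
In this section we prove Theorem \ref{main2}. Assertion 1 with $\mu=0$ implies that $M_t$ is bounded. For the converse, assume that $K:=\sup_tM_t<\infty$. Then $\delta(t)\le Ct^{-c}$ by Proposition \ref{poly}.

\subsection{Regeneration}
Fix $T\ge1$ and put $b:=vT/6$. A time $s\in[T,t-T]$ is an \emph{upward separation time} if the following two conditions hold.
\begin{itemize}
\item[(F)] $X_u\ge X_s-b/2$ on $[s,s+T]$, $X_u\ge X_s+b$ on $[s+T,t]$, and $\|L_{s,s+T}\|^2\le T/v$.
\item[(B)] $X_u\le X_s+b/2$ on $[s-T,s]$, $X_u\le X_s-b$ on $[0,s-T]$, and $\|L_{s-T,s}\|^2\le T/v$.
\end{itemize}
Downward separation times are defined symmetrically. A path cannot have separation times of both kinds, because the kind determines the sign of $X_t$.

\begin{lem}\label{sep}
For each $s\in[T,t-T]$, the event that $s$ is not a separation time has weight at most $\eps:=CT^{-c}$.
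\end{lem}
\begin{proof}
Apply (\ref{esc}) to the path after $s$ and to the reversal of the path before $s$. Exclude also the event $H_T$ for these two paths, and the event $H_{2T}$ for the path on $[s-T,s+T]$. By cutting, the excluded events have total weight at most $CT^{-c}$.

On what remains, the path on $[0,s-T]$ and the path on $[s+T,t]$ each stay on one side of $X_s$, at distance at least $b$. The two sides are opposite, since otherwise an interval of length $b/2$ is crossed twice during $[s-T,s+T]$. A violation of the first inequality in (F) or (B) would make an interval of length $b/4$ be crossed twice within time $T$. The energy bounds hold because $H_T$ is excluded.
\end{proof}

Fix $s_0\ge T$. Independently of $X$, take a random grid on $[0,\infty)$ whose spacings are independent and uniform on $[2T,3T]$. At a separation time $s$, the past and the future overlap only through the time intervals $[s-T,s]$ and $[s,s+T]$. Hence
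\[
U_s:=e^{-2\beta\langle L_s,L_{s,t}\rangle}=e^{-2\beta\langle L_{s-T,s},L_{s,s+T}\rangle}\ge\kappa:=e^{-2\beta T/v}.
\]
Given the path and the grid, \emph{mark} each grid point $s\ge s_0$ that is a separation time with probability $\kappa/U_s$, independently of the others.

The marks factorize the weight exactly. By (\ref{cut}), $W_t$ multiplied by the probability of marking $s$ equals $\kappa W_s\cdot W_{t-s}\circ\theta_s$. Next, let $s$ be an upward separation time and let $s'\le s-2T$. If (F) holds at $s'$ for the path stopped at $s$, then it holds for the whole path, because for $u\ge s$ we have
\[
X_u\ge X_s-b/2\ge X_{s-T}+b/2\ge X_{s'}+b.
\]
A symmetric statement holds for (B) at times $s'\ge s+2T$. So the status and the marking probability of every other grid point depend only on the increments on its own side of $s$.

Let $A_N^\pm$ be the event that there are marks of the given kind in both $[s_0,N]$ and $[t-N,t]$. Among any $n$ grid points in $[s_0,t-T]$ selected independently of $X$, more than half fail to be separation times with weight at most $2\eps$, by Lemma \ref{sep}. Otherwise all $n$ are unmarked with conditional probability at most $(1-\kappa)^{n/2}$. Apply this to the first $n$ and the last $n$ such points. We find $N$ such that
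\begin{align}\label{AN}
\P[W_t;(A_N^+\cup A_N^-)^c]\le6\eps\qquad\text{for }t>2N.
\end{align}

Let $0\le F\le1$ be $\F_{s_0}$-measurable. Decomposing the path at its marks, we obtain, for $t>2N$,
\begin{align}\label{renewal}
\P[FW_t;A_N^\pm]=\int\nu_\pm^F(ds)\sum_{k\ge1}\int f_\pm^{*k}(ds')\,g_\pm(t-s-s').
\end{align}
Here the three ingredients are as follows.
\begin{itemize}
\item $\nu_\pm^F$ is the finite measure on $[s_0,N]$ given by $\kappa$ times the weight of the initial piece, with the factor $F$ included.
\item $f_\pm(ds)$ is $\kappa$ times the weight of a piece that ends at a grid point $s$, satisfies (F) at its start and (B) at its end (or their downward versions), and has no mark inside. It is absolutely continuous.
\item $g_\pm(s)\le K$ is the weight of a final piece of duration $s$. It vanishes outside $[0,N]$.
\end{itemize}

\subsection{Proof of Theorem \ref{main2}}
If $\nu_\pm^1=0$ or $g_\pm=0$ a.e., then (\ref{renewal}) vanishes. Otherwise $f_\pm$ has total mass at most $1$, since a larger mass would make $\int_0^tM_sds$ grow exponentially. If the mass is less than $1$, then (\ref{renewal}) tends to $0$.

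If the mass equals $1$, we use the key renewal theorem in the following form. For an absolutely continuous law $f$ with mean $m\le\infty$ and a bounded measurable $g$ with compact support, $\sum_kf^{*k}*g(t)\to m^{-1}\int g$ (Chapters V and VI of \cite{Asm}). So (\ref{renewal}) converges in all cases.

By (\ref{AN}), the upper and lower limits of $\P[FW_t]$ differ by at most $6\eps$. Since $T$ and $s_0\ge T$ are arbitrary, $\P[F_sW_t]$ converges for every $s$ and every bounded $\F_s$-measurable $F_s$. In particular $M_t\to M_\infty\in[1,K]$. For $F_s\ge0$ the limit is at most $K\P[F_sW_s]$. The limits therefore form a consistent family of measures, and they define a probability measure $\Q$ on the space of c\`adl\`ag paths by
\[
M_\infty\,\Q[F_s]=\lim_{t\to\infty}\P[F_sW_t].
\]

\emph{Assertion 3.} Consider a sign for which (\ref{renewal}) with $F=1$ has a positive limit. Then the pieces between marks are governed by a probability law with finite mean duration. The renewal argument applies equally to functionals of the initial piece and the next $k$ pieces, for any $k$. Hence $M_\infty\Q\ge\Q^++\Q^-$, where under the finite measure $\Q^\pm$ the path consists of an initial piece followed by i.i.d.\ pieces. (We put $\Q^\pm=0$ if the limit is zero.) The total mass of $\Q^++\Q^-$ is at least $M_\infty-6\eps$.

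Each of the i.i.d.\ pieces is a $b$-bridge whose displacement has sign $\pm$. By the strong law of large numbers, $\pm X_t/t$ converges $\Q^\pm$-a.e.\ to a constant in $(0,\infty]$. This constant is finite by Fatou's lemma, because cutting gives $\Q[D_i]\le K^2e^a\P[D_0]$ for all $i$.

Since $\eps$ is arbitrarily small, $X_t/t$ converges $\Q$-a.s.\ to a limit $\Theta$. For every $\eps$, the law of $\Theta$ gives mass at least $1-6\eps$ to a set consisting of one positive point and one negative point. So it is carried by such a set.

At finite horizon $t$, the weighted law on $A_N^\pm$ of the path up to its last mark is dominated by a constant times the law of the same renewal sequence, stopped at a mark in $[t-N,t]$. The final piece has duration at most $N$, so its displacement is tight. Hence $X_t/t$ concentrates on $A_N^\pm$ at the same constant as under $\Q^\pm$. Together with (\ref{AN}), this proves the last statement of assertion 3.

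\emph{Assertions 1 and 2.} By translation we may take $x=0$. When $T$ is large, $\Gamma_t^\mu=\Gamma_T^\mu$ on $E_t(T,vT/6)$, and (\ref{esc}) shows that the complement of this event has weight at most $CT^{-c}$. Letting first $t\to\infty$ and then $T\to\infty$, we obtain
\[
\P[W_t\Gamma_t^\mu]\to M_\infty\,\Q[\Gamma_\infty^\mu].
\]
This limit is positive, because $|X_t|\to\infty$ $\Q$-a.s. Thus (\ref{phi}) holds.

The measure $\mu_s$ is a.s.\ finite with compact support. By (\ref{cut}) and (\ref{phi}),
\[
\P_x[W_t\Gamma_t^\mu\,|\,\F_s]=W_s\Gamma_s^\mu\,\P_{X_s}[W_{t-s}\Gamma_{t-s}^{\nu}]\big|_{\nu=\mu+\mu_s}\longrightarrow W_s\Gamma_s^\mu\,\varphi^{\mu+\mu_s}(X_s).
\]
The left side is at most $Ke^{as}$, so bounded convergence gives (\ref{penal}). \qed

\section{Boundedness of the Partition Function}\label{S5}
By Theorem \ref{main2}, cases (a) and (b) of Theorem \ref{main1} follow once we show that $\sup_tM_t<\infty$. In both cases we verify (\ref{closehyp}) with $t_*=\infty$.

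\subsection{Exponential Moments}
In case (b) we have $\P[e^{\theta D_0}]<\infty$ for some $\theta>0$ (Theorem 25.18 of \cite{Sato}). Let $\eps:=\theta v/384$, and choose $C_\eps$ with $M_s\le C_\eps e^{\eps s}$ for all $s$. Choose $R$ so that
\[
\pi_R:=e^a\,\P[e^{\theta D_0}-1;D_0>R]\le\eps/C_\eps.
\]
For integer $t$, expand $e^{\theta V_t}=\prod_{i<t}\big(1+(e^{\theta D_i}-1)1_{\{D_i>R\}}\big)$. In each term, cut the path at the ends of the selected unit intervals. This gives
\[
\P[W_te^{\theta V_t}]\le C_\eps e^{\eps t}(1+C_\eps\pi_R)^t\le C_\eps e^{2\eps t}.
\]
Hence $\P[W_t;V_t>vt/96]\le C_\eps e^{-2\eps t}$. Since $M_t^*=e^{o(t)}$, (\ref{hairpin}) shows that $\delta(t)$ decays exponentially along the integers. Now Lemma \ref{escape} gives (\ref{closehyp}).

\subsection{Jumps Bounded on One Side}
In case (a) we may assume, by symmetry, that the jumps are bounded above. Then $D_0^+$ has all exponential moments. We first prove a polynomial bound on $M_t$, and then use it to prove (\ref{closehyp}).

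Put $C_1:=5/v+3$, $\eta:=1/(4(C_1+3))$, and $Y_i:=(1+D_i^+)1_{\{D_i>R\}}$. By the exponential Chebyshev inequality, we can choose $R\ge1$, larger than every upward jump, so that
\begin{align}\label{Ybound}
\P\Big[W_s;\sum_{i<s}Y_i>\eta s\Big]\le e^{as}\,\P\Big(\sum_{i<s}Y_i>\eta s\Big)\le e^{-s}\qquad\text{for }s\in\mathbb N.
\end{align}
Let $t$ be a large integer, and put
\[
S:=\lceil A\log(tM_t^*)\rceil,
\]
where $A$ is a constant to be chosen. Note that $S\to\infty$ and $S=o(t)$. For an integer $s\in[S,t]$, call a path on $[0,s]$ \emph{typical} if it satisfies the following two conditions.
\begin{itemize}
\item[(G1)] For all integers $0\le k<k'\le s$ with $k'-k\ge S$, we have $\|L_{k,k'}\|^2\le(k'-k)/v$ and $\sum_{k\le i<k'}Y_i\le\eta(k'-k)$.
\item[(G2)] No interval of length $S$ is crossed upward twice.
\end{itemize}
Call a path of duration at most $t$ \emph{tame} if it satisfies (G2) and the following three conditions.
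\begin{itemize}
\item[(T1)] Every sojourn in an interval of length $5S$ lasts at most $C_1S$.
\item[(T2)] The integral of the squared local time over any interval of length $2S$ is at most $CS$.
\item[(T3)] $X_{u'}-X_u\le C(u'-u+S)$ for all $u\le u'$.
\end{itemize}
Tameness passes to subpaths and to reversals.

\begin{lem}\label{typical}
Typical paths are tame, for a suitable $C$. If $A$ is large enough, then for large $t$ and each integer $s\in[S,t]$ the atypical paths on $[0,s]$ have weight at most $t^{-3}$.
\end{lem}
\begin{proof}
Condition (G1) gives (T1), because low energy forces a large diameter. It gives (T3) because $D_i^+\le R+Y_i$.

For (T2), let $|J|=2S$ and let $J^*$ be the $(S+1)$-neighborhood of $J$. Suppose that two visits to $J$ are separated by an exit from $J^*$. Then one of two fixed intervals of length $S$, one on each side of $J$, is crossed upward between these visits. By (G2), this happens at most twice. So all visits to $J$ occur during at most three sojourns in $J^*$. By (T1) and (G1), each of these has energy at most $CS$.

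By (\ref{energy}), (\ref{Ybound}) and cutting, (G1) fails with weight at most $2t^2(M_t^*)^2e^{-S}$. Suppose now that (G1) holds and (G2) fails. Let $s'$ be the first integer such that some interval $J$ of length $S$ is crossed upward twice during $[0,s']$. The proof of (T2) applies on $[0,s'-1]$, and the interval $[s'-1,s']$ has energy at most $S/v$. So the integral of $(L_{s'}^y)^2$ over the $5R$-neighborhood of $J$ is at most $CS$.

We may shorten each of the two crossings so that the path stays in $J$, except during an initial and a final time interval of total length at most $1$. By (T1), each crossing then lasts at most $C_1S+1$. By (G1), its loss is at most $\eta(C_1+3)S=S/4$. Lemma \ref{cross} gives $N_{s'}(R,h)\ge S/(24R)$ for a constant $h$.

We cut at $s'$, sum over $s'$, and apply Proposition \ref{contact}. The resulting weight is at most $(2tM_t^*)^Ce^{-cS}$, where $c$ and $C$ do not depend on $A$. It remains to take $A$ large.
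\end{proof}

Let $\tau_x:=\inf\{s:X_s\ge x\}$ and $\tau_x^-:=\inf\{s:X_s\le-x\}$. Define
\[
u_*:=\sup_{x\ge0}\P[W_{\tau_x};\text{the path on }[0,\tau_x]\text{ is tame}].
\]

\begin{prop}\label{t7}
We have $M_t^*\le t^7$ for all large $t$.
\end{prop}
\begin{proof}
By Lemma \ref{bridge} and (T2), the tame $1$-bridges ending at a given stopping time have weight at most $e^{C\sqrt S}=e^{o(S)}$.

Consider a tame path of fixed duration $s\le t$. Let $m$ be the largest integer with $\tau_m\le s$, so that $m\le Ct$ by (T3). Cut the path at $\tau_m$. The remainder stays below its starting point plus $1$. Reverse the remainder and cut it in the same way, at a level $m'$. What is left is a $1$-bridge. Summing over $m$ and $m'$, we obtain
\begin{align}\label{HW}
\P[W_s;\text{tame}]\le(Ctu_*)^2e^{o(S)}.
\end{align}

Call a path \emph{descending} if $X_{u'}-X_u\le2S$ for all $u\le u'$. For a tame descending path we have $m,m'\le2S$, and by (T1) the two pieces that were cut off last at most $C_1S$. By (\ref{stop}) and the bound $M_s=e^{o(s)}$, their weights are $e^{o(S)}$. Hence
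\begin{align}\label{desc}
\P[W_s;\text{tame and descending}]\le e^{o(S)}.
\end{align}

Now consider a tame path on $[0,\tau_x]$. Let $j$ be the largest integer with $\tau_j^-\le\tau_x$, so that $j\le Ct$ by (T3). Cut the path at $\tau_j^-$. The second piece is a $1$-bridge, and it crosses upward every closed interval in $(-j,x)$. The first piece lies in $(-j-1,x)$, so it is descending by (G2). By (\ref{desc}) and the inequality $W_s\le e^aW_{\lfloor s\rfloor}$, its weight is at most $te^{o(S)}$. Thus $u_*\le t^2e^{o(S)}$.

We insert this in (\ref{HW}) and use Lemma \ref{typical}. Since $M_S^*=e^{o(S)}$, we find
\[
M_t^*\le t^6e^{o(S)}=t^6(tM_t^*)^{o(1)},
\]
which proves the assertion.
\end{proof}

From now on $S=O(\log t)$. Fix $b\ge1$ and a small $\eps>0$, and put $k_0:=\lceil5t^\eps\rceil$. The \emph{shadow} of a time interval $[u,u']$ is the set $[X_u-b-1,X_{u'}+b+1]$. The next lemma says that the path spends little time in a region through which it climbs at some other time.
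\begin{itemize}
\item[(T4)] Suppose that during a time interval $\Delta$ the path stays in the union of the shadows of two time intervals, each lying before or after $\Delta$. Then $|\Delta|\le k_0$.
\end{itemize}

\begin{lem}\label{shadow}
For large $t$ and each integer $s\in[S,t]$, the typical paths on $[0,s]$ that violate (T4) have weight at most $t^{-3}$.
\end{lem}
\begin{proof}
Suppose that $|\Delta|>k_0$. By (G1), at least $2t^\eps$ unit intervals in $\Delta$ have $D_i\le R$. At least $t^\eps$ of them start in the shadow of a single interval $[u,u']$. After a reversal if necessary, they precede $u$.

Each of these unit intervals gives occupation time at least $1/2$ to a cell within a bounded distance of the shadow. By (T2), a cell has total occupation time at most $C\sqrt S$. So we obtain at least $ct^\eps/\sqrt S$ distinct cells. All but a bounded number of them lie between $X_u$ and $X_{u'}$. Since upward jumps are smaller than $R$, the path comes within distance $R$ of each of these during $[u,u']$.

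By (T2) they are contacts at $\lfloor u\rfloor$ with $h=CS$. Thus $N_s(R,CS)\ge t^{\eps/2}$. By Propositions \ref{contact} and \ref{t7}, the weight is at most $t^C\exp(-t^{\eps/2}e^{-C\sqrt{\log t}})$.
\end{proof}

We now add (T4) to the definition of tameness, also in the definition of $u_*$. Tameness still passes to subpaths.

\begin{lem}\label{ustar}
For large $t$ we have $u_*\le t^{17\eps}$. Moreover, for each $c>0$ and all large $t$, every stopping time $\sigma$ satisfies
\begin{align}\label{fall}
\P[W_\sigma;\sigma\le k_0,\ X_\sigma\le-ct]\le t^{19\eps-p}.
\end{align}
\end{lem}
\begin{proof}
By (\ref{stop}) and Proposition \ref{t7}, the paths ending at a given stopping time before $k_0$ have weight at most $Ck_0^8$.

Consider a tame path on $[0,\tau_x]$, and define $j$ as in the proof of Proposition \ref{t7}. The piece before $\tau_j^-$ lies in the shadow of $[\tau_j^-,\tau_x]$. So $\tau_j^-\le k_0$ by (T4). If $\tau_x>k_0$, cut the path at $k_0$. The remainder is again a tame first passage path. By (T3), it goes at most $X_{k_0}-X_{\tau_j^-}+1\le Ck_0$ below its starting point. Its own index $j'$ is therefore at most $Ck_0$. By (T4) again, it consists of a piece of duration at most $k_0$ followed by a $1$-bridge. Hence
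\[
u_*\le Ck_0^8+M_{k_0}\cdot Ck_0\cdot Ck_0^8\cdot e^{C\sqrt S}\le t^{17\eps}.
\]

On the event in (\ref{fall}) we have $D_i\ge ct/(k_0+1)$ for some $i\le\lfloor\sigma\rfloor$. Sum over $i$ and $\lfloor\sigma\rfloor$, and cut at $i$ and $i+1$. This bounds the weight by $Ck_0^2(M_{k_0}^*)^2(k_0/t)^p\le Ck_0^{18}t^{-p}$.
\end{proof}

\begin{proof}[Proof of (\ref{closehyp}) in case (a)]
Let $T$ be a large integer and let $n\ge T$ be an integer. If $E_n(T,b)$ fails, then $E_s(t/2,b)$ fails for some $t=2^iT$ with $i\ge1$ and $t/2\le n$, where $s:=t\wedge n$. Fix such a $t$. By Lemmas \ref{typical} and \ref{shadow}, we may assume that the path on $[0,s]$ is typical and tame, up to weight $2t^{-3}M_n^*$.

Let $x:=\lfloor vt/5\rfloor$. By (G1), we have $\tau_x\le t/2$ or $\tau_x^-\le t/2$.

Suppose that $\tau_x\le t/2$, and let $\sigma$ be the first later time with $X\le b$. Since $E_s(t/2,b)$ fails, $\sigma\le s$. Let $m$ be the largest integer with $\tau_m\le\sigma$, so that $x\le m\le Ct$. On $[\tau_m,\sigma)$ the path lies in the shadow of $[0,\tau_m]$. By (T4), it therefore falls by at least $x-b$ within time $k_0$. Cutting at $\tau_m$ and $\sigma$ bounds the weight by
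\[
Ct\cdot u_*\cdot t^{19\eps-p}\cdot M_n^*.
\]

Suppose that $\tau_x^-\le t/2$, and let $\sigma\le s$ be the first later time with $X\ge-b$. Let $m$ be the largest integer with $\tau_m\le\tau_x^-$. On $[\tau_m,\tau_x^-)$ the path lies in the union of the shadows of $[0,\tau_m]$ and $[\tau_x^-,\sigma]$. So it falls by at least $x$ within time $k_0$. Cutting at $\tau_m$, $\tau_x^-$ and $\sigma$ bounds the weight by
\[
Ct\cdot u_*\cdot t^{19\eps-p}\cdot u_*\cdot M_n^*.
\]

By Lemma \ref{ustar}, both bounds are at most $Ct^{1-p+53\eps}M_n^*$. Take $\eps<(p-1)/53$ and sum over $t=2^iT$. We obtain $\P[W_n;E_n(T,b)^c]\le CT^{-c}M_n^*$, which gives (\ref{closehyp}) once $T=T(b)$ is large.
\end{proof}

\section{Stability under Perturbation}\label{S6}
\subsection{Proof of Theorem \ref{main3}}
We first show that
\begin{align}\label{usc}
\limsup_{n\to\infty}a^{(n)}\le a.
\end{align}
Apply Proposition \ref{poly} and Lemma \ref{escape} to $X$ and its reversal, and argue as in the proof of Lemma \ref{close}. Since $M_t\ge1$, we find $b$ such that, for all large $t$, the $b$-bridges on $[0,t]$ with energy at most $t/v$ have weight at least $1/4$.

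Let $G_t$ be the event that the path is a $(b+1)$-bridge with energy at most $2t/v$. By Lemma \ref{conv} and the portmanteau theorem,
\[
\liminf_{n\to\infty}\P^{(n)}[\Lambda_t;G_t]\ge e^{-at}/4.
\]
On the other hand, Lemma \ref{bridge} gives $\P^{(n)}[\Lambda_t;G_t]\le e^{-a^{(n)}t+C\sqrt t}$. Hence $\limsup_na^{(n)}\le a+C/\sqrt t$, and (\ref{usc}) follows on letting $t\to\infty$.

Put $K_1:=2e^{\bar a}\sup_tM_t$. By (\ref{usc}) and Lemma \ref{conv}, $\limsup_nM_k^{(n)}\le M_k$ for each integer $k$. So for each fixed $T$,
\begin{align}\label{finite}
M_T^{(n)*}\le K_1\qquad\text{for all large }n.
\end{align}

We now choose constants in the following order. Their local uniformity is essential here.
\begin{enumerate}
\item Let $\delta_1(s)$ be the bound $Cs^{-c}$ of Proposition \ref{poly} for $K=K_1$. Choose $T_0$ so that $\sum\delta_1(s)\le\eps_*/2$ for every sum of the form (\ref{esc}) with $T\ge T_0$.
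\item Let $K_2\ge K_1$ be a constant given by Lemma \ref{close} for the function $T(b):=\lceil T_0\vee6b/v\rceil$.
\item Let $\delta_2(s)$ be the bound of Proposition \ref{poly} for $K=e^{\bar a}K_2$. Choose an integer $T_2$ so that, in every sum of the form (\ref{esc}), the terms $\delta_2(s)$ with $s>T_2$ add up to at most $\eps_*/2$.
\end{enumerate}

Take $n$ so large that (\ref{finite}) holds with $T=T_2$. We show by induction on the integer $t\ge T_2$ that $M_t^{(n)*}\le K_2$. Suppose that this holds for $t$. Then $M_{t+1}^{(n)*}\le e^{\bar a}K_2$. Hence $\delta^{(n)}\le\delta_1$ on $[1,T_2]$ and $\delta^{(n)}\le\delta_2$ on $(T_2,t+1]$. By Lemma \ref{escape}, (\ref{closehyp}) holds for $X^{(n)}$ with $t_*=t+1$. Lemma \ref{close} then gives $M_{t+1}^{(n)*}\le K_2$. \qed

\subsection{Cases (c) and (d) of Theorem \ref{main1}}
Let $X_t':=X_{\lambda t}/c$ with $\lambda,c>0$. Then $\|L_t'\|^2=c\lambda^{-2}\|L_{\lambda t}\|^2$. So $M$ is bounded for the pair $(X,\beta)$ if and only if it is bounded for $(X',\beta\lambda^2/c)$.

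For a stable process, the choice $\lambda=c^\alpha$ shows that boundedness does not depend on $\beta$. The process depends continuously on $(\alpha,\chi)\in(1,2]\times[-1,1]$ in the sense of Theorem \ref{main3}. Indeed, $|1+\Psi(\lambda)|\ge1+|\lambda|^\alpha$, and moments of order $p<\alpha$ are locally bounded in $(\alpha,\chi)$. Thus the set of parameters for which $M$ is bounded is open. By case (a), it contains all points with $\alpha=2$ or $\chi=\pm1$. This gives $\chi_0(\alpha)$, and compactness of $\{2\}\times[-1,1]$ gives $\alpha_0$.

Finally, suppose that $X$ has Gaussian coefficient $\sigma^2>0$. Take $c=\beta^{-1/3}$ and $\lambda=c^2$, so that the new coupling equals $1$. The exponent of $X'$ is $\xi\mapsto c^2\Psi(\xi/c)$. As $\beta\to\infty$, it converges to $\sigma^2\xi^2/2$, and its real part is always at least $\sigma^2\xi^2/2$. Moreover, $\P[|X_s|^p]\le Cs^{p/2}$ for $s\le1$, so $\P[|X_1'|^p]$ stays bounded. Hence $X'$ converges to a Brownian motion in the sense of Theorem \ref{main3}, and $M$ is bounded for all large $\beta$.

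In both cases Theorem \ref{main2} applies, and the proof of Theorem \ref{main1} is finished.

\appendix
\section{Appendix: Proofs of Auxiliary Lemmas}\label{App}
\begin{proof}[Proof of Lemma \ref{conv}]
The uniform convergence of $r_1^{(n)}$ follows from the formula
\[
r_1(y)=\frac1{2\pi}\int_\R\frac{e^{-i\lambda y}}{1+\Psi(\lambda)}\,d\lambda.
\]
Pointwise convergence of the exponents implies convergence in law in the Skorokhod space. The Fourier transform $\widehat L_t(\lambda)=\int_0^te^{i\lambda X_s}ds$ of $L_t$ satisfies
\[
\P[|\widehat L_t(\lambda)|^2]=2\,\mathrm{Re}\int_0^t(t-s)e^{-s\Psi(\lambda)}ds\le t^2\wedge\frac{4t}{|\Psi(\lambda)|}\le\frac{C_t}{|1+\Psi(\lambda)|}.
\]
By Plancherel's theorem, $\P[\|L_t\|^2]<\infty$. The contribution of $\{|\lambda|>N\}$ to $\|L_t^{(n)}\|^2$ tends to $0$ in mean as $N\to\infty$, uniformly in $n$. The contribution of $\{|\lambda|\le N\}$ is a continuous functional of the path. This proves the joint convergence.

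The last assertion follows from Doob's inequality for the centered processes, after decreasing $p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{loop}]
Let $\sigma$ be the exit time from $O$. By the strong Markov property,
\begin{align}\label{threefactors}
\P_x[L_g^y]=\P_x(\sigma_y<\sigma)\cdot\P_y[L_\sigma^y]\cdot\P_y(\sigma_x<\sigma).
\end{align}
Since $r_1\le r_1(0)$, we have $\P_y[L_\sigma^y]\ge r_1(0)(1-\P_y[e^{-\sigma}])\ge c$.

Next, $\P[e^{-\sigma_z}]=r_1(z)/r_1(0)\to1$ as $z\to0$. So there is $\delta>0$ such that each point $z$ with $|z|\le\delta$ is hit before the exit from $(-1,1)$ with probability at least $1/2$. Moving from $x$ to $y$ in steps of size at most $\delta$, we see that the two hitting probabilities in (\ref{threefactors}) are at least $2^{-\lceil7R/\delta\rceil}$. Thus $\P_x[L_g^y]\ge c$.

For all $z$ and $z'$, the Markov property at integer times gives
\[
\P_z[L_\sigma^{z'}]\le e\,r_1(0)\sum_{k\ge0}\P(|X_1|<7R)^k\le C.
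\]
Consequently $\P_z[(L_\sigma^{z'})^2]\le2C^2$, and integration over $z'\in O$ gives $\P_x[\|L_\sigma\|^2]\le C'$. By the Cauchy--Schwarz and Markov inequalities, $\P_x[L_g^y;\|L_g\|>A]\le C''/A$. The lemma follows on taking $A$ large. All the constants are locally uniform by Lemma \ref{conv}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Asm} S. Asmussen. \emph{Applied Probability and Queues}, 2nd ed. Springer, 2003.
\bibitem{Ber} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.
\bibitem{Bol} E. Bolthausen. On self-repellent one dimensional random walks. \emph{Probab. Theory Related Fields} 86, 1990.
\bibitem{Gra} P. Grassberger. Critical exponents of self-avoiding L\'evy flights. \emph{J. Phys. A} 18, L463, 1985.
\bibitem{GdH} A. Greven and F. den Hollander. A variational characterization of the speed of a one-dimensional self-repellent random walk. \emph{Ann. Appl. Probab.} 3, 1993.
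\bibitem{HW} J. M. Hammersley and D. J. A. Welsh. Further results on the rate of convergence to the connective constant of the hypercubical lattice. \emph{Quart. J. Math. Oxford} 13, 1962.
\bibitem{Hey} M. Heydenreich. Long-range self-avoiding walk converges to $\alpha$-stable processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47, 2011.
\bibitem{HHK97} R. van der Hofstad, F. den Hollander and W. K\"onig. Central limit theorem for the Edwards model. \emph{Ann. Probab.} 25, 1997.
\bibitem{HHK03} R. van der Hofstad, F. den Hollander and W. K\"onig. Weak interaction limits for one-dimensional random polymers. \emph{Probab. Theory Related Fields} 125, 2003.
\bibitem{Iba} K. Iba. Fredholm and Sturm--Liouville type characterizations of the limit measure for the Kac killing penalization for L\'evy processes. arXiv:2608.26642, 2026.
\bibitem{IV} D. Ioffe and Y. Velenik. Ballistic phase of self-interacting random walks. In \emph{Analysis and Stochastics of Growth Processes and Interface Models}. Oxford University Press, 2008.
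\bibitem{Kes} H. Kesten. On the number of self-avoiding walks. \emph{J. Math. Phys.} 4, 1963.
\bibitem{Kon} W. K\"onig. The drift of a one-dimensional self-repellent random walk with bounded increments. \emph{Probab. Theory Related Fields} 100, 1994.
\bibitem{Naj08} J. Najnudel. Penalizations of the Brownian motion with a functional of its local times. \emph{Stochastic Process. Appl.} 118, 2008.
\bibitem{Naj10} J. Najnudel. Construction of an Edwards' probability measure on $\mathcal C(\R_+,\R)$. \emph{Ann. Probab.} 38, 2295--2321, 2010.
\bibitem{Num} E. Nummelin. A splitting technique for Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete} 43, 1978.
\bibitem{RVY} B. Roynette, P. Vallois and M. Yor. Limiting laws associated with Brownian motion perturbed by normalized exponential weights, I. \emph{Studia Sci. Math. Hungar.} 43, 2006.
\bibitem{Sato} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.
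\bibitem{West} J. Westwater. On Edwards' model for polymer chains. In \emph{Trends and Developments in the Eighties}. World Scientific, 1985.
\bibitem{YYY} K. Yano, Y. Yano and M. Yor. Penalising symmetric stable L\'evy paths. \emph{J. Math. Soc. Japan} 61, 2009.
\bibitem{ZLHFD} J. Zhou, Z. Liu, P. Hou, Z. Fan and Y. Deng. Long-range self-avoiding walk in one dimension: a Monte Carlo study. arXiv:2609.23346, 2026.
\end{thebibliography}
\end{document}
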